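\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\eps}{\varepsilon}
\newcommand{\size}{\operatorname{size}}
\newcommand{\Srel}{\mathcal S_{\rm rel}}
\newcommand{\E}{\mathrm E}
\newcommand{\D}{\mathsf d}

\title{\bfseries Topological Bounds on Fast Scrambling: OTOCs, Operator Size, and Tripartite Information in Nonlocal Ising Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove the infinite-temperature fast scrambling bound for spin networks with a uniform all-to-all Ising coupling $g/\sqrt N$. Numerical studies indicate that this coupling and the topology of the network both accelerate scrambling, but the best rigorous lower bound on the scrambling time did not grow with $N$, even for a chain. We show that the scrambling time is at least a constant times $\lambda^{-1}\log N$, where $\lambda=D^4\sqrt{\Omega(\Omega+|g|)}$, $\Omega$ is the local energy scale, and $D$ is the growth rate of the number of self-avoiding paths in the graph. The result covers all bounded-degree graphs and sparse Erd\H{o}s--R\'enyi and Watts--Strogatz networks. It allows arbitrary local terms, static or smoothly driven, and uses no disorder average. The order $\log N$ is optimal in this class. We obtain corresponding bounds on out-of-time-order correlators (OTOCs) and on tripartite information. The proof does not assume exponential operator growth, which can fail at this normalization. It uses an adaptive weak measurement to replace the collective spin by a classical field, and shows that the replacement remains accurate for a logarithmic time.
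\end{abstract}

\tableofcontents

\section{Introduction}

Unitary evolution never destroys information, but it can move information out of reach of every local measurement. This process, known as scrambling, accompanies thermalization in isolated many-body systems and links statistical mechanics to quantum information and black-hole physics. The fast scrambling conjecture asserts that $N$ degrees of freedom with suitably normalized few-body interactions need a time at least of order $\log N$ to scramble~\cite{HP,SS,Lashkari}.

The standard diagnostic is the OTOC. For $N$ spins, write $\tau(A)=2^{-N}\mathrm{Tr}A$, $|A|^2=A^\dagger A$ and $\|A\|_p=\tau(|A|^p)^{1/p}$, and let $\|A\|$ be the operator norm. The infinite-temperature squared commutator of two Pauli strings $\sigma$ and $O$ is
\begin{equation}
\mathcal C_{\sigma O}(t)=\|[\sigma(t),O]\|_2^2 .
\end{equation}
Summing it over single-site probes gives the operator size, which is the mean number of non-identity factors in the Pauli expansion:
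\begin{equation}\label{eq:size}
\size\sigma(t)=\frac18\sum_{j=1}^N\ \sum_{O=X_j,Y_j,Z_j}\mathcal C_{\sigma O}(t).
\end{equation}
For $0<a<1$, the scrambling time $t_s(a)$ is the first time at which some single-site Pauli operator reaches size $aN$.

A simple candidate for fast scrambling is the Ising model with a collective coupling,
\begin{equation}\label{eq:Ising}
H=-J\sum_{\{i,j\}\in\mathbb E}Z_iZ_j-h_x\sum_iX_i-h_z\sum_iZ_i-\frac g{\sqrt N}\sum_{i<j}Z_iZ_j ,
\end{equation}
where $\mathbb E$ is the edge set of a graph. Belyansky, Bienias, Kharkov, Gorshkov and Swingle introduced it on a chain and argued that $t_s\sim\log N$, using a random circuit, a classical model and exact numerics~\cite{Belyansky}; see also~\cite{LCL}. Pirmoradian, Rouhani and Tanhayi studied it on path, Erd\H{o}s--R\'enyi and Watts--Strogatz graphs~\cite{PRT}. From simulations of up to eleven spins they concluded that the collective coupling and heterogeneous degrees accelerate scrambling. They posed the problem of relating graph structure to the OTOC and the tripartite information by rigorous derivation.

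Existing theorems do not say how large this acceleration can be. Lieb--Robinson methods give logarithmic bounds when the total coupling at each site is bounded~\cite{Lashkari,BGL,ChenLucas}, whereas in Eq.~\eqref{eq:Ising} it is of order $\sqrt N$. Logarithmic bounds for the Sachdev--Ye--Kitaev model and for random spin models~\cite{LucasSYK,ChenConc}, now available at every fixed temperature~\cite{MLD}, use independent centered couplings. Frobenius-norm bounds for very slowly decaying power-law interactions are sharp only up to a logarithm~\cite{Shou}. The closest result is due to Yin and Lucas~\cite{YinLucas}. For a $d$-dimensional lattice with all-to-all couplings of size $N^{-\alpha}$ and $\alpha<1+1/d$, they proved
\begin{equation}
t_s\gtrsim N^{(2\alpha-1)/(d+2)} ,
\end{equation}
and they showed that the logarithmic bound can fail for $\alpha<1/2$. The model \eqref{eq:Ising} sits at $\alpha=1/2$, where their bound is a constant.

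There is a physical reason for the difficulty. Logarithmic bounds are usually obtained by proving $\size\sigma(t)\le e^{\lambda t}$. Qi, Scaffidi and Cao found that uniform all-to-all models with the $1/\sqrt N$ normalization can have super-exponential OTOC growth as $N\to\infty$, driven by rare states with a large collective spin~\cite{QSC}; see also~\cite{DeRo}. Their finite-size numerics indicate that this growth stops early. A proof of the logarithmic bound must therefore allow rare states to scramble faster, and show that they carry little weight.

Here we give such a proof, for every sparse network. The collective term acts on each spin as a field proportional to $N^{-1/2}\sum_jZ_j$, which is nearly classical at infinite temperature~\cite{LiuMuller,QSC}. We decompose the infinite-temperature state into wave packets, each labeled by a history of this field. We then bound the \emph{logarithm} of the deviation of the true field from that history. The logarithm grows linearly on average, whatever the rare states do. This device is a noncommutative version of the Crippa--De~Lellis estimate for flows of rough vector fields~\cite{CDL}.

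Section~\ref{sec:model} states the results. Sections~\ref{sec:graph}--\ref{sec:otoc} prove the OTOC bound, and Section~\ref{sec:size} derives its consequences and shows that it is optimal in $N$. We use standard trace inequalities (H\"older, Klein, Golden--Thompson, Pinsker, the Gibbs variational principle and monotonicity of relative entropy) without further comment~\cite{Carlen}. The letter $C$ denotes absolute constants that may change from line to line.

\section{The Ising Network and the Bound on the Scrambling Time}\label{sec:model}

Fix a simple graph on $N$ vertices, and let $\mathcal X$ be the collection of its vertices and edges, regarded as sets of sites. Call an operator \emph{extensive} if it equals $\sum_{X\in\mathcal X}a_X$, where each $a_X$ is traceless, supported on $X$, and has $\|a_X\|\le1$. We consider
\begin{equation}\label{eq:H}
H(t)=H_0(t)-\frac{g(t)}{\sqrt N}\sum_{i<j}Z_iZ_j .
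\end{equation}
Here $H_0$ is Hermitian and continuously differentiable, $H_0/\Omega$ and $\dot H_0/\Omega^2$ are extensive, and $g$ is piecewise continuous with $|g(t)|\le\bar g$. The model \eqref{eq:Ising} is the static case with $\bar g=|g|$ and $\Omega=\max\{|J|,(h_x^2+h_z^2)^{1/2}\}$. Site-dependent fields and general two-spin couplings on the edges are also allowed.

The topology enters through one number. Let $P_j(\ell)$ count the self-avoiding paths with $\ell$ edges that start at $j$. The \emph{path growth constant} is the least $D\ge1$ such that
\begin{equation}\label{eq:D}
\Big(\frac1N\sum_jP_j(\ell)^9\Big)^{1/9}\le D^\ell\qquad\text{for all }\ell\ge1 .
\end{equation}
A graph of maximum degree $d\ge1$ has $D\le d$. Since Eq.~\eqref{eq:D} is an average, $D$ also stays bounded on sparse random networks whose maximum degree diverges (Proposition~\ref{prop:random}). Set
\begin{equation}
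\lambda=D^4\sqrt{\Omega(\Omega+\bar g)} .
\end{equation}

\begin{theorem}[Scrambling time]\label{thm:size}
There are absolute constants $c,C,N_0>0$ with the following property. If $N\ge N_0$ and $\lambda\le\Omega N^c$, then every single-site Pauli operator $\sigma$ evolving under \eqref{eq:H} satisfies
\begin{equation}
\frac{\size\sigma(t)}N\le\frac{C\lambda t}{\log N}+CN^{-c}\qquad(t\ge0).
\end{equation}
In particular, $t_s(a)\ge a\log N/(2C\lambda)$ whenever $a\ge2CN^{-c}$.
\end{theorem}

To resolve individual correlators, define
\begin{equation}
\Gamma_{ij}=\sum_{\text{self-avoiding paths }i\to j}(2D)^{-\text{length}},\qquad
r_i=\sum_j\Gamma_{ij}(1+\deg j).
\end{equation}
The trivial path is included, so $\Gamma_{ii}=1$. For sets of sites put $\Gamma(X,Y)=\sum_{i\in X,j\in Y}\Gamma_{ij}$ and $r(X)=\sum_{i\in X}r_i$. A path of length $\ell$ from $i$, together with a member of $\mathcal X$ containing its endpoint, can be chosen in at most $(\ell+1)P_i(\ell)+P_i(\ell+1)$ ways. Minkowski's inequality therefore gives
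\begin{equation}\label{eq:r}
\Big(\frac1N\sum_ir_i^9\Big)^{1/9}\le\sum_{\ell\ge0}2^{-\ell}(\ell+1+D)\le6D,\qquad
1+\deg i\le r_i\le6DN^{1/9}.
\end{equation}

\begin{theorem}[OTOC]\label{thm:otoc}
Under the hypotheses of Theorem~\ref{thm:size}, let $\sigma$ and $O$ be Pauli strings with nonempty supports $S$ and $S_0$. Suppose that one of $r(S),r(S_0)$ is at most $N^c$ and the other is at most $N^{1/4}$. Then, for $t\ge0$,
\begin{equation}\label{eq:otoc}
\mathcal C_{\sigma O}(t)\le12\,e^{32\lambda t}\,\Gamma(S,S_0)+\frac{C\lambda t}{\log N}+N^{-c}.
\end{equation}
\end{theorem}

The first term describes propagation along the edges. The other two bound everything that the collective coupling adds. Neither theorem can be improved in its dependence on $N$ to give a longer scrambling time:

\begin{proposition}[Optimality]\label{prop:opt}
There is an absolute constant $a_0>0$ such that, on every graph with $N\ge2$, some Hamiltonian \eqref{eq:H} with $\Omega=\bar g=1$ and no edge terms has $t_s(a_0)\le C\log N$.
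\end{proposition}

The Hamiltonian in Proposition~\ref{prop:opt} is time dependent. We do not prove that the static model \eqref{eq:Ising} attains the bound.

From now on $\Omega=1$, and we abbreviate
\begin{equation}
\eps=N^{-1/2},\qquad M=\sum_jZ_j,\qquad\phi=\eps M,\qquad\Lambda=32D^4\le32\lambda .
\end{equation}
Up to a multiple of the identity, $H=H_0-g\phi^2/(2\eps)$.

\section{Graph Topology and Collective Fluctuations}\label{sec:graph}

We first study the network with the collective term replaced by a classical field. Call a Hamiltonian \emph{local} if it consists of edge terms of norm at most one and on-site terms of arbitrary strength. In this section all operators evolve under a local Hamiltonian, and all times lie in an interval of length $\delta$.

The first estimate combines the self-avoiding-path bound of Chen and Lucas~\cite{ChenLucas} with a tree bound for multiple commutators, in the spirit of~\cite{Bru}.

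\begin{lemma}\label{lem:tree}
Let $1\le k\le4$, and let $a_0,\dots,a_k$ have norm at most one and supports $X_0,\dots,X_k$. Then
\begin{equation}\label{eq:tree}
\big\|[a_0(t_0),[a_1(t_1),\dots,a_k(t_k)]\cdots]\big\|\le Ce^{\Lambda\delta}\sum_\pi\prod_{m=0}^{k-1}\Gamma(X_m,X_{\pi(m)}),
\end{equation}
where $\pi$ runs over maps with $m<\pi(m)\le k$. For $k=1$ one may take $C=2$.
\end{lemma}

\begin{proof}
Let $a,b$ have norm at most one and disjoint supports $X,Y$, and fix a final time $t$. For a set of sites $R\supseteq Y$, put $b_R(u)=U_R(t,u)^\dagger bU_R(t,u)$, where $U_R$ is generated by the terms contained in $R$. For $R'\subseteq R\setminus Y$, Duhamel's formula gives
\[
\|b_R(u)-b_{R\setminus R'}(u)\|\le\sum_{\substack{\{i,j\}\in\mathbb E\\ i\in R',\ j\in R\setminus R'}}\int_u^t\|[h_{ij}(u'),b_{R\setminus R'}(u')]\|\,du' ,
\]
where $h_{ij}$ is the edge term. The integrand is at most $2$ if $j\in Y$. Otherwise it is at most $2\|b_{R\setminus R'}(u')-b_{R\setminus(R'\cup\{j\})}(u')\|$. Iterate, starting with $R$ the full vertex set and $R'=X$. Each step deletes a vertex, so only self-avoiding paths occur. Since $a$ commutes with $b_{R\setminus X}$,
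\begin{equation}\label{eq:LR}
\|[a(t'),b(t)]\|\le2\sum_{\text{paths }X\to Y}\frac{(2\delta)^\ell}{\ell!}\le2e^{\Lambda\delta}\,\Gamma(X,Y)^4 .
\end{equation}
Here $\ell$ is the length of the path, and we used $(2\delta)^\ell/\ell!\le(2D)^{-4\ell}e^{\Lambda\delta}$. The final bound is trivial for overlapping supports.

For each $m<k$, the Leibniz rule bounds the left side of \eqref{eq:tree} by $C\max_{m'>m}\|[a_m(t_m),a_{m'}(t_{m'})]\|$. It is also at most $2^k$. Now use \eqref{eq:LR} and $\min\{1,y_0,\dots,y_{k-1}\}\le(y_0\cdots y_{k-1})^{1/4}$.
\end{proof}

Commutators of extensive operators have Gaussian-type fluctuations of order $\sqrt N$.

\begin{lemma}\label{lem:fluct}
Let $A_1,\dots,A_k$ be extensive, $1\le k\le4$, and let $B=[A_1(t_1),[\dots,A_k(t_k)]\cdots]$, with $B=A_1(t_1)$ if $k=1$. Then
\begin{equation}
\|\eps B\|_p\le CD^{9/2}e^{\Lambda\delta}\sqrt p\qquad(p\ge2).
\end{equation}
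\end{lemma}

\begin{proof}
By unitary invariance, take $t_1$ as the origin of the Heisenberg picture. Let $\mathcal T_j$ average an operator over conjugation by $1,X_j,Y_j,Z_j$, and put $d_j=\|B-\mathcal T_jB\|$. The inequality of Ricard and Xu~\cite{RX} states that
\[
\|A\|_p^2\le\|\mathcal TA\|_p^2+(p-1)\|A-\mathcal TA\|_p^2\qquad(2\le p<\infty)
\]
for every trace-preserving conditional expectation $\mathcal T$. Apply it successively with $\mathcal T_1,\dots,\mathcal T_N$. Since $\tau(B)=0$, we get $\|B\|_p^2\le p\sum_jd_j^2$.

The number $d_j$ is at most the largest norm of a commutator of $B$ with a Pauli operator on $j$. Expand each $A_m$ into its terms, apply Lemma~\ref{lem:tree}, square, and sum over $j$. The result is at most $Ce^{2\Lambda\delta}$ times a bounded number of sums
\[
\mathcal Z_{\mathsf T}=\sum_{(X_v)}\ \prod_{\{v,v'\}\in\mathsf T}\Gamma(X_v,X_{v'}).
\]
Here $\mathsf T$ is a tree with $2k$ edges, obtained by gluing two copies of $\pi$ at the vertex $0$, and each label $X_v$ ranges over $\mathcal X$.

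Stars maximize such sums~\cite{Sidorenko}. Indeed, $\sum_{Y\in\mathcal X}\Gamma(X,Y)=r(X)$. Run on $\mathsf T$ the stationary reversible Markov chain with transition probabilities $\Gamma(X,Y)/r(X)$ and marginal law $r(X)/\mathcal R$, where $\mathcal R=\sum_Xr(X)$. The exponents $\deg_{\mathsf T}v-1$ sum to $2k-1$, so H\"older's inequality gives
\[
\mathcal Z_{\mathsf T}=\mathcal R\,\E\prod_vr(X_v)^{\deg_{\mathsf T}v-1}\le\sum_{X\in\mathcal X}r(X)^{2k}\le2^7\sum_i(1+\deg i)\,r_i^8\le CND^9 .
\]
The last step is \eqref{eq:r}.
\end{proof}

Later the classical field will be correlated with the state, so we need a bound that survives such correlations. An \emph{ensemble} is a measurable family of operators $\omega_x\ge0$ with $\int\tau(\omega_x)\,dx=1$. Its mean is $\rho=\int\omega_x\,dx$, and $\Srel(\rho)=\tau(\rho\log\rho)$ is the relative entropy to the infinite-temperature state. We write $\langle A\rangle=\int\tau(\omega_xA_x)\,dx$.

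For a piecewise continuous real field $w$, let $U_w$ be generated by $H_0(u)-w(u)M$. Fix $s<t$ with $t-s=\delta$, and define the response operator
\begin{equation}
\chi[w]=i\eps\,[M,\,U_w(t,s)^\dagger MU_w(t,s)] .
\end{equation}

\begin{lemma}\label{lem:chain}
For any ensemble with $\Srel(\rho)\le1$ and any measurable choice of fields $w_x$,
\begin{equation}
\langle\chi[w_x]^2\rangle^{1/2}\le CD^{9/2}\,\delta(1+\delta)\,e^{\Lambda\delta}.
\end{equation}
\end{lemma}

The proof is a chaining argument~\cite{Dudley} with an entropic bound at each scale, as in~\cite{AAV}.

\begin{proof}
\emph{Finite families.} Let $\{B_b\}_{b\in\mathcal B}$ be a finite family of Hermitian operators with $\|B_b\|_p\le\nu\sqrt p$ for all $p\ge2$. The exponential series gives $\tau(e^{B_b^2/4e\nu^2})\le2$. Given a choice $b(x)$, put $\omega_b=\int_{b(x)=b}\omega_x\,dx\le\rho$. Operator monotonicity of the logarithm gives $\sum_b\tau(\omega_b\log\omega_b)\le\Srel(\rho)$. The Gibbs variational principle on the direct sum over $b$ then yields
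\begin{equation}\label{eq:finite}
\langle B_{b(x)}^2\rangle\le4e\nu^2\big(1+\log(2|\mathcal B|)\big).
\end{equation}

\emph{Dependence on the field.} Put $\nu_0=D^{9/2}(1+\delta)e^{\Lambda\delta}$. The Heisenberg derivative of $M$ is the evolved operator $i[H_0,M]$. Lemma~\ref{lem:fluct} with $k=3$ therefore gives
\begin{equation}\label{eq:base}
\|\chi[w]\|_p\le C\nu_0\,\delta\sqrt p .
\end{equation}
Let $\theta(u)=\int_s^uw$. In the frame rotating with $e^{i\theta M}$, the operator $M$ is unchanged and the Hamiltonian is
\[
\widetilde H_w=e^{-i\theta M}H_0e^{i\theta M}=\sum_{m=-2}^2e^{-2im\theta}H^{(m)} .
\]
The Fourier components $H^{(m)}$ and their time derivatives are extensive, being averages of extensive operators. Define $y^w_m(u)=\int_s^ue^{-2im\theta}$, and let $d(w,w')=\max_m\sup_u|v_m(u)|$ with $v_m=y_m^{w'}-y_m^w$.

Evolve from time $s$ with the local Hamiltonian $H^\alpha=(1-\alpha)\widetilde H_w+\alpha\widetilde H_{w'}$, where $0\le\alpha\le1$. With all operators in this Heisenberg picture, Duhamel's formula and an integration by parts give
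\begin{align*}
\partial_\alpha M(t)&=i\sum_m\int_s^t\dot v_m(u)\,[H^{(m)}(u),M(t)]\,du\\
&=i\sum_mv_m(t)[H^{(m)}(t),M(t)]-i\sum_m\int_s^tv_m(u)\big[(\dot H^{(m)}+i[H^\alpha,H^{(m)}])(u),M(t)\big]du .
\end{align*}
After one more commutator with $M$, Lemma~\ref{lem:fluct} applies with $k\le4$. Integrating over $\alpha$,
\begin{equation}\label{eq:lip}
\|\chi[w]-\chi[w']\|_p\le C\nu_0\,d(w,w')\sqrt p .
\end{equation}

\emph{Chaining.} The curves $y^w_m$ vanish at $s$ and are $1$-Lipschitz, however strong the field is. Round their values to a grid of mesh comparable to $2^{-l}\delta$, at times with the same spacing. There are boundedly many choices per step, so the fields have a $2^{-l}\delta$-net for $d$ with at most $\exp(C2^l)$ elements. Let $w^{(l)}$ be a net point nearest to $w$. Then
\[
\chi[w]=\chi[w^{(0)}]+\sum_{l\ge1}\big(\chi[w^{(l)}]-\chi[w^{(l-1)}]\big),
\]
with convergence uniform in $w$. The $l$th term takes at most $\exp(C2^l)$ values. By \eqref{eq:finite}--\eqref{eq:lip}, its root mean square is at most $C\nu_0\delta\,2^{-l}2^{l/2}$. Summing over $l$ proves the lemma.
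\end{proof}

\section{Entropy and the Classical Record of the Collective Field}\label{sec:record}

We now prepare the proof of Theorem~\ref{thm:otoc} at a fixed time $T>0$. The Hamiltonian $-H(T-t)$ belongs to the same class and generates the inverse evolution, which exchanges the roles of $\sigma$ and $O$. We may therefore assume $r(S)\le N^c$ and $r(S_0)\le N^{1/4}$. We may also assume $\lambda T\le c\log N$, since otherwise \eqref{eq:otoc} follows from $\mathcal C_{\sigma O}\le4$ once $C\ge4/c$. Put
\begin{equation}
n=\lfloor N^{1/8}\rfloor,\qquad\eta=n^{-1/2},\qquad p=n\log N,\qquad\text{so that }\eps\le n^{-4}.
\end{equation}

The symbol $\zeta$ denotes a factor bounded by $N^{Cc}$ for large $N$, where $C$ does not depend on $c$. It may change from line to line. Constants, $\log N$, $D$, $\bar g$, $T$, $e^{\Lambda T}$ and $r(S)$ are all of this form. Only finitely many such factors occur, so we can fix $c$ small enough that each is at most $n^{1/4}$.

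A \emph{record} is a vector $x=(x_0,\dots,x_{n-1})\in\mathbb R^n$. Let $t_k=kT/n$, and let $\bar y$ denote the real number $y$ clipped to $[-n,n]$. The record defines a field $f_x(t)=\bar x_k$ on $[t_k,t_{k+1})$. Let $U_x(t)$ be generated by the local Hamiltonian $H_0-gf_xM$, and write $A_x(t)=U_x(t)^\dagger AU_x(t)$. Define
\begin{equation}
\Phi_k=\phi_x(t_k),\qquad q_t=\phi_x(t)-f_x(t),\qquad\sigma_x=\sigma_x(T).
\end{equation}
The subscript in $\sigma_x$ labels the record. The operator $q_t$ measures the failure of the field to be self-consistent.

The operator $\Phi_k$ depends only on $x_0,\dots,x_{k-1}$. We can therefore measure $\Phi_0,\Phi_1,\dots$ in turn, with resolution $\eta$, letting earlier outcomes determine the next observable. With $\gamma(y)=(2\pi\eta^2)^{-1/4}e^{-y^2/4\eta^2}$, the Kraus operators are
\begin{equation}
K_x=\gamma(\Phi_{n-1}-x_{n-1})\cdots\gamma(\Phi_0-x_0).
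\end{equation}
This measurement only serves to decompose the initial state, and the true dynamics is not modified. For each of the four choices $W\in\{1,O,\sigma_x,\sigma_xO\}$, define the ensemble
\begin{equation}
\omega_x^W=WK_xK_x^\dagger W^\dagger ,
\end{equation}
with mean $\rho^W$ and average $\langle\cdot\rangle_W$.

Lemmas~\ref{lem:tree} and~\ref{lem:fluct} give the following bounds, uniformly in $x$ and in times from $[0,T]$. For any exponent $2\le p'\le6p$ and any nested commutator $B$ as in Lemma~\ref{lem:fluct},
\begin{equation}\label{eq:crude}
\|\eps B\|_{p'}\le\zeta\sqrt n,\qquad\|q_t\|_{p'}\le\zeta n .
\end{equation}
Using also $\max_ir_i\le\zeta n$, which follows from \eqref{eq:r},
\begin{gather}
\|[\sigma_x,M_x(t)]\|\le2e^{\Lambda(T-t)}r(S),\qquad\|[W,\phi_x(t)]\|\le\zeta n^{-2},\label{eq:one}\\
\|[\sigma_x,[M_x(s),M_x(t)]]\|+\|[M_x(s),[M_x(t),\sigma_x]]\|\le\zeta n .\label{eq:two}
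\end{gather}

\begin{lemma}\label{lem:record}
For each of the four ensembles:
\begin{enumerate}
\item[(i)] $\langle A\rangle_W\le e\sup_x\|A_x\|_p$ for every family $A_x\ge0$;
\item[(ii)] $\langle q_t^2\rangle_W\le\zeta/n$ for $0\le t<T$;
\item[(iii)] $\Srel(\rho^W)\le\zeta n^{-1/2}$.
\end{enumerate}
\end{lemma}

Part (ii) says that the packets are nearly self-consistent. Part (iii) says that they reassemble into the infinite-temperature state. Its proof is an entropy balance of the kind used for feedback control~\cite{SagawaUeda}.

\begin{proof}
(i) Since $\|\Phi_k\|\le\sqrt N$, we have $\omega_x^W\le z(x):=\prod_k\max_{|y|\le\sqrt N}\gamma(y-x_k)^2$. Moreover
\[
\int z\,dx=\big(1+\sqrt{2Nn/\pi}\big)^n\le N^n=e^p .
\]
Jensen's inequality gives $\langle A\rangle_W\le\langle A^p\rangle_W^{1/p}\le e\sup_x\|A_x\|_p$. The same bound holds after any initial part of the measurement sequence.

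(ii) Put $u_k=\Phi_k-x_k$. Immediately after $\Phi_k$ is measured, the mean of $u_k^2$ is exactly $\eta^2$. A later measurement of $\Phi_l$, averaged over its outcome, acts on observables as
\[
A\mapsto\E_\xi\,e^{i\xi\Phi_l}Ae^{-i\xi\Phi_l},
\]
where $\xi$ is a centered Gaussian of variance $1/4\eta^2$. This identity can be checked in the eigenbasis of $\Phi_l$. The conjugation changes $u_k$ by an operator whose $2p$-norm is at most $|\xi|\,\|[\Phi_l,\Phi_k]\|_{2p}\le\zeta|\xi|\eps\sqrt n$.

By (i) and the triangle inequality, each later measurement raises the root mean square of $u_k$ by at most $\zeta\eps n$. By \eqref{eq:one}, conjugation by $W$ adds at most $\zeta n^{-2}$. Hence
\begin{equation}\label{eq:predict}
\langle u_k^2\rangle_W^{1/2}\le\eta+\zeta n^{-2},\qquad\langle u_k^2\rangle_W/\eta^2\le1+\zeta n^{-3/2}.
\end{equation}
For $t\in[t_k,t_{k+1})$, write
\[
q_t=(\phi_x(t)-\Phi_k)+(\Phi_k-\bar\Phi_k)+(\bar\Phi_k-\bar x_k).
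\]
The first term is an integral of $i\eps[H_0,M]_x$ over a time at most $T/n$. The second is bounded in modulus by $|\Phi_k|^3/n^2$, and the third by $|u_k|$. By (i), \eqref{eq:crude} and \eqref{eq:predict}, each has root mean square at most $\zeta n^{-1/2}$.

(iii) Let $h=\frac12\log(2\pi e\eta^2)$. Consider one measurement of an observable $\Phi$, and write $\gamma_y=\gamma(\Phi-y)$. The channel $\Sigma\mapsto(\gamma_y\Sigma\gamma_y)_y$ sends $1$ to $(\gamma_y^2)_y$, and $\int\gamma_y^2\log\gamma_y^2\,dy=-h$. Monotonicity of relative entropy gives
\[
\int\tau\big(\gamma_y\Sigma\gamma_y\log(\gamma_y\Sigma\gamma_y)\big)\,dy\le\tau(\Sigma\log\Sigma)-h\,\tau(\Sigma).
\]
Apply this $n$ times, starting from $\Sigma=1$. Conjugation by $W$ preserves spectra, so
\begin{equation}\label{eq:gain}
\int\tau(\omega_x^W\log\omega_x^W)\,dx\le-nh .
\end{equation}

We now forget the outcomes one at a time. Put $\rho_l=\int\omega_x^W\,dx_l\cdots dx_{n-1}$, so that $\rho_n=\omega_x^W$ and $\rho_0=\rho^W$. Fix $x_0,\dots,x_{l-1}$, which fixes $\rho_l$ and $\Phi_l$. The Golden--Thompson inequality gives
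\[
\int\tau\big(e^{\log\rho_l+\log\gamma(u_l)^2}\big)\,dx_l\le\tau(\rho_l).
\]
Klein's inequality then yields
\[
\int\tau\Big(\rho_{l+1}\big(\log\rho_{l+1}-\log\rho_l-\log\gamma(u_l)^2\big)\Big)\,dx_l\ge0 .
\]
Integrate over the earlier outcomes and sum over $l$. Using $-\log\gamma(u_l)^2=h+\frac12(u_l^2/\eta^2-1)$, together with \eqref{eq:gain} and \eqref{eq:predict}, we obtain
\[
\Srel(\rho^W)\le\frac12\sum_l\big(\langle u_l^2\rangle_W/\eta^2-1\big)\le\zeta n^{-1/2}.\qedhere
\]
\end{proof}

\section{OTOC and the Stability of the Classical Field}\label{sec:otoc}

The central step is to show that, on a typical packet, the true evolution of $\sigma$ agrees with its evolution in the recorded field.

\begin{proposition}\label{prop:stab}
For $W\in\{1,O\}$,
\begin{equation}
\big\langle(\sigma(T)-\sigma_x)^2\big\rangle_W\le\frac{C(\lambda T+n^{-1/4})}{\log N}.
\end{equation}
\end{proposition}

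\begin{proof}
Fix a record $x$, and let $U$ be the true evolution. Up to a phase, $\mathcal V_s=U_x(s)^\dagger U(s)$ is generated by
\[
H_I(s)=-\frac{g(s)}{2\eps}\,q_s^2 .
\]
For a time-dependent operator $A$, put $\D A=\partial_sA+i[H_I(s),A]$. Then $\partial_s(\mathcal V_s^\dagger A\mathcal V_s)=\mathcal V_s^\dagger(\D A)\mathcal V_s$.

\emph{A quadratic functional.} Fix $m=\pm1$, and put $q_*=\sigma_x-m$, $\kappa=64\lambda$ and $\beta=[(1+\bar g)r(S)]^{-2}$. Define
\begin{equation}
Q_s=\int_s^Te^{-2\kappa(t-s)}q_t^2\,dt,\qquad\widehat Q_s=Q_s+\beta_sq_*^2,\qquad\beta_s=\beta e^{-2\kappa(T-s)} .
\end{equation}
Thus $Q_s$ measures all future deviations from the record, and $\partial_s\widehat Q_s=2\kappa\widehat Q_s-q_s^2$. The negative term will absorb the effect of $H_I$. At fixed $s$, introduce the Hermitian operators
\[
\chi_t=\frac i\eps[q_s,q_t],\qquad\chi_*=\frac i\eps[q_s,q_*],\qquad Y=\frac12\int_s^Te^{-2\kappa(t-s)}\{q_t,\chi_t\}\,dt .
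\]
Then $i[H_I,Q_s]=-g\{q_s,Y\}$ exactly. Completing the square gives
\[
i[H_I,Q_s]\le\tfrac12q_s^2+2g^2Y^2 .
\]

Next, $i[H_I,q_*]=-g\chi_*q_s-\frac g2[q_s,\chi_*]$, and $\|[q_s,\chi_*]\|\le\zeta\eps n$ by \eqref{eq:two}. Also $g^2\beta_s\|\chi_*\|^2\le4$ by \eqref{eq:one}. Therefore
\[
\beta_s\,i[H_I,q_*^2]\le-g\beta_s(q_*\chi_*q_s+q_s\chi_*q_*)+\zeta\eps n\le\tfrac12q_s^2+8\beta_sq_*^2+\zeta\eps n .
\]
Adding these estimates, we find the operator inequality
\begin{equation}\label{eq:dQ}
\D\widehat Q_s\le(2\kappa+8)\widehat Q_s+2\bar g^2Y^2+\zeta\eps n .
\end{equation}

\emph{Passing to the logarithm.} Let $F_s=\log(1+\sqrt n\,\widehat Q_s)$ and $R_v=(\widehat Q_s+n^{-1/2}+v)^{-1}$. The derivative of the logarithm is $\D F_s=\int_0^\infty R_v(\D\widehat Q_s)R_v\,dv$, and $\int_0^\infty R_v^2\,dv=R_0\le\sqrt n$. Hence
\begin{equation}\label{eq:dF0}
\D F_s\le2\kappa+8+2\bar g^2\int_0^\infty|YR_v|^2\,dv+\zeta\eps n^{3/2}.
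\end{equation}
Split $Y=Y_1+Y_2$, where
\[
Y_1=\int_s^Te^{-2\kappa(t-s)}q_t\chi_t\,dt,\qquad Y_2=\frac12\int_s^Te^{-2\kappa(t-s)}[\chi_t,q_t]\,dt .
\]
Moving the resolvent to the left gives
\begin{equation}\label{eq:three}
YR_v=R_vY_1+R_vY_2+R_v[\widehat Q_s,Y]R_v .
\end{equation}

For the first term, define $\Xi_s=\int_s^Te^{-2\kappa(t-s)}\chi_t^2\,dt$. For any vectors $\psi,\psi'$, the Cauchy--Schwarz inequality gives $|(\psi',Y_1\psi)|^2\le(\psi',Q_s\psi')(\psi,\Xi_s\psi)$. Take $\psi'=R_0Y_1\psi$ and use $Q_s\le R_0^{-1}$. This shows that
\begin{equation}
\int_0^\infty|R_vY_1|^2\,dv=Y_1^\dagger R_0Y_1\le\Xi_s .
\end{equation}

The other two terms in \eqref{eq:three} contain an extra commutator, and hence a factor $\eps$. By \eqref{eq:crude}, $\|Y_2\|_{2p}\le\zeta\eps\sqrt n$. The commutator $[q_{t'}^2,\{q_t,\chi_t\}]$ is a sum of reorderings of the products
\[
q_{t'}\,[q_{t'},q_t]\,\chi_t\qquad\text{and}\qquad q_{t'}\,q_t\,[q_{t'},\chi_t].
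\]
By H\"older's inequality and \eqref{eq:crude}, their $2p$-norms are at most $\zeta\eps n^{3/2}$ and $\zeta\eps n^{5/2}$. Since $q_*^2=2-2m\sigma_x$, Eqs.~\eqref{eq:crude}--\eqref{eq:two} also give $\|[q_*^2,Y]\|_{2p}\le\zeta\eps n^2$. Thus $\|[\widehat Q_s,Y]\|_{2p}\le\zeta\eps n^{5/2}$.

Finally, $\int\|R_v\|^2dv\le n^{1/2}$ and $\int\|R_v\|^4dv\le n^{3/2}$. Using $|A+B+B'|^2\le3(|A|^2+|B|^2+|B'|^2)$ in \eqref{eq:dF0}, we arrive at
\begin{equation}\label{eq:dF}
\D F_s\le C\lambda+6\bar g^2\,\Xi_s+\mathcal E_s,\qquad\mathcal E_s\ge0,\qquad\|\mathcal E_s\|_p\le\zeta(\eps n^{3/2}+\eps^2n^{13/2})\le\zeta n^{-3/2}.
\end{equation}

\emph{Averaging over records.} The spectrum of $q_*^2$ lies in $\{0,4\}$, so $F_T=\frac14\log(1+4\beta\sqrt n)\,q_*^2$. For small $c$ this logarithm is at least $\frac1{32}\log N$. Also $\mathcal V_T^\dagger q_*\mathcal V_T=\sigma(T)-m$ and $F_0\le\sqrt n\,\widehat Q_0$. Integrating \eqref{eq:dF} gives
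\begin{equation}\label{eq:int}
\frac{\log N}{128}\,(\sigma(T)-m)^2\le\sqrt n\,\widehat Q_0+C\lambda T+\int_0^T\mathcal V_s^\dagger(6\bar g^2\,\Xi_s+\mathcal E_s)\mathcal V_s\,ds .
\end{equation}
Multiply on both sides by the projector $\Pi_m=(1+m\sigma_x)/2$, sum over $m$, and apply $\langle\cdot\rangle_W$.

On the left, $(\sigma(T)-\sigma_x)^2$ commutes with $\sigma_x$, so
\[
\sum_m\Pi_m(\sigma(T)-m)^2\Pi_m=(\sigma(T)-\sigma_x)^2 .
\]
On the right, $q_*\Pi_m=0$, so $\widehat Q_0$ may be replaced by $Q_0$. For any $A$ independent of $m$,
\[
\Big\langle\sum_m\Pi_mA\Pi_m\Big\rangle_W=\tfrac12\big(\langle A\rangle_W+\langle A\rangle_{\sigma_xW}\big).
\]
By Lemma~\ref{lem:record}(ii), the term $\sqrt n\,Q_0$ contributes at most $\zeta n^{-1/2}$. By Lemma~\ref{lem:record}(i), the error $\mathcal E_s$ contributes at most $\zeta n^{-3/2}$.

It remains to bound $\Xi_s$. We have
\[
\mathcal V_s^\dagger\chi_t\mathcal V_s=U(s)^\dagger\chi[gf_x]\,U(s).
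\]
The true evolution $U(s)$ does not depend on $x$. For each of the four choices of $W$, the ensemble $U(s)\omega_x^WU(s)^\dagger$ therefore has a mean unitarily equivalent to $\rho^W$. By Lemma~\ref{lem:record}(iii), its relative entropy is at most one. Lemma~\ref{lem:chain} now gives
\[
\bar g^2\big\langle\mathcal V_s^\dagger\Xi_s\mathcal V_s\big\rangle_W\le C\bar g^2D^9\int_0^\infty\delta^2(1+\delta)^2e^{-2(\kappa-\Lambda)\delta}\,d\delta\le\frac{C\bar g^2D^9}{\lambda^3}\le C\lambda .
\]
Substituting these bounds in \eqref{eq:int} completes the proof.
\end{proof}

The last estimate explains why $\lambda$ grows only as $\sqrt{\bar g}$. The equal-time response vanishes, so the collective coupling costs $\bar g^2/\kappa^3$, which is balanced against the cost $\kappa$ of the exponential weight.

\begin{proof}[Proof of Theorem~\ref{thm:otoc}]
Pinsker's inequality and Lemma~\ref{lem:record}(iii) give $\|\rho^1-1\|_1\le Cn^{-1/8}$. Since $|[\sigma(T),O]|^2\le4$,
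\[
\mathcal C_{\sigma O}(T)\le\big\langle|[\sigma(T),O]|^2\big\rangle_1+Cn^{-1/8}.
\]
With $B_x=\sigma(T)-\sigma_x$ we have $[\sigma(T),O]=[\sigma_x,O]+B_xO-OB_x$. Hence
\[
\big\langle|[\sigma(T),O]|^2\big\rangle_1\le3\sup_x\|[\sigma_x,O]\|^2+3\langle B_x^2\rangle_O+3\langle B_x^2\rangle_1 .
\]
Lemma~\ref{lem:tree} gives $\|[\sigma_x,O]\|^2\le2\|[\sigma_x,O]\|\le4e^{\Lambda T}\Gamma(S,S_0)$. Proposition~\ref{prop:stab} bounds the other two terms. For $c<1/64$ and large $N$, the remainder $Cn^{-1/8}$ is at most $N^{-c}$.
\end{proof}

\section{Operator size, tripartite information, and their connection to network topology}\label{sec:size}

We first sum the OTOC bound over probes.

\begin{proof}[Proof of Theorem~\ref{thm:size}]
We may assume $\lambda t\le c\log N$ and $c<1/64$. Let $\sigma$ act on site $i$. Since $D\le N^{c/4}$, Eq.~\eqref{eq:r} gives $r_i\le N^{1/4}$ for large $N$, even if $i$ is a hub. It also shows that the fraction of sites $j$ with $r_j>N^c$ is at most $(6DN^{-c})^9\le N^{-c}$. For these sites use $\mathcal C_{\sigma O}\le4$ in \eqref{eq:size}. For all other sites use Theorem~\ref{thm:otoc}, noting that $e^{32\lambda t}\sum_j\Gamma_{ij}\le N^{1/2}r_i\le N^{3/4}$.
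\end{proof}

To apply the theorems to random networks, we need to bound $D$.

\begin{proposition}\label{prop:random}
Let $G_0$ be a fixed graph of maximum degree $d_0$. Suppose that, in a random graph on the same vertices, any $m$ specified pairs outside $G_0$ are all edges with probability at most $(d/N)^m$. Then, for every $u>1$,
\[
D\le u(d_0+d+18)\quad\text{with probability at least }1-(u^9-1)^{-1}.
\]
\end{proposition}

\begin{proof}
To estimate $\E P_j(\ell)^9$, enumerate nine self-avoiding paths from $j$ one step at a time. A step may use an edge of $G_0$, in at most $d_0$ ways. It may use a previously chosen pair, in at most $18$ ways. Or it may use a new pair, in at most $N$ ways, at the cost of a factor $d/N$. Thus $\E P_j(\ell)^9\le(d_0+d+18)^{9\ell}$. Apply Markov's inequality to \eqref{eq:D} and sum over $\ell\ge1$.
\end{proof}

The Erd\H{o}s--R\'enyi graph with edge probability $d/N$ satisfies the hypothesis with $d_0=0$. For a Watts--Strogatz network, start from a ring lattice of degree $d_0$. Independently for each edge, with probability $p_{\rm rw}$, move its clockwise endpoint to a uniformly random vertex, and then discard loops and repetitions. A given new pair can arise from at most $d_0$ original edges, and distinct pairs need distinct edges. The hypothesis therefore holds with $d=d_0p_{\rm rw}$.

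On all these networks the scrambling time is at least of order $\log N$. Some restriction on hubs is necessary, as is known from the star graph~\cite{BGL,LucasStar}. For \eqref{eq:Ising} on a star with $h_x=0$, the operator $X$ at the center has size $1+(N-1)\sin^2(2(J+\eps g)t)$, which becomes of order $N$ in constant time.

The OTOC bound also limits the tripartite information of the evolution, in the sense of Hosur, Qi, Roberts and Yoshida~\cite{Hosur}. Maximally entangle input spin $i$ with a reference qubit $A$, leave the other inputs maximally mixed, and evolve for time $t$. Divide the output into a set $S$ and its complement $S^c$, and define
\[
I_3(t)=I(A:S)+I(A:S^c)-I(A:SS^c).
\]
Large negative values signal scrambling.

\begin{corollary}
Under the hypotheses of Theorem~\ref{thm:size}, let $r(S)\le N^c$. For all but at most $N^{2c}$ input sites $i$,
\begin{equation}
-I_3(t)\le C\Big(\frac{\lambda t}{\log N}+N^{-c/2}\Big)^{1/2}.
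\end{equation}
\end{corollary}

\begin{proof}
Since $\sum_i\Gamma(S,\{i\})\le r(S)$, all but $N^{2c}$ sites have $\Gamma(S,\{i\})\le N^{-c}$. For such a site we may assume $\lambda t\le(c/64)\log N$, because $-I_3\le2\log2$. Theorem~\ref{thm:otoc} then bounds $\mathcal C_{\sigma O}(t)$ by $\vartheta=C(\lambda t/\log N+N^{-c/2})$ for all Pauli operators $O$ on $i$ and all strings $\sigma$ on $S$.

Put $\widetilde O=UOU^\dagger$, and let $\mathcal T_S$ be the normalized partial trace over $S$. Averaging over $\sigma$ gives $\|\mathcal T_S\widetilde O\|_2^2\ge1-\vartheta/2$. With $d_c=2^{|S^c|}$, the state of $AS^c$ is
\[
\varrho=\frac1{2d_c}\sum_{O=1,X_i,Y_i,Z_i}O^{\mathsf T}\otimes\mathcal T_S\widetilde O .
\]
Thus $\|\varrho\|\le2/d_c$ and $\mathrm{Tr}\varrho^2\ge(2/d_c)(1-\vartheta/2)$.

Let the random variable $y$ equal $d_c\varrho_k/2$ with probability $\varrho_k$, where $\varrho_k$ are the nonzero eigenvalues of $\varrho$. Then $0<y\le1$, $\E(1-y)\le\vartheta/2$ and $\E y^{-1}\le4$. Using $-\log y\le(1-y)/\sqrt y$ and the Cauchy--Schwarz inequality,
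\[
-I_3\le2\log2-I(A:S^c)=\E(-\log y)\le\sqrt{2\vartheta}.\qedhere
\]
\end{proof}

Finally we prove optimality. The circuit below is that of Ref.~\cite{Belyansky}, where its logarithmic scrambling time was derived to leading order in a small coupling. We give a short argument at fixed coupling.

\begin{proof}[Proof of Proposition~\ref{prop:opt}]
In each round, set $g=1$ and $H_0=0$ for time $1/2$. Then set $g=0$ and apply independent Haar-random single-spin rotations. Smooth pulses of a fixed duration implement these rotations within the class \eqref{eq:H}.

Follow the distribution of the Pauli weight $w$ of an initially single-site operator, averaged over the rotations. The average removes coherences between different supports. It also makes each occupied site uniform over the orthonormal basis $(X\pm iY)/\sqrt2$, $Z$. Let $m$ be the number of raising and lowering factors, and let $q$ be the difference of their numbers. The collective gate multiplies the string by $\exp(-i\eps q\sum Z_j)$, where the sum runs over the other $N-m$ sites. Hence $w$ is a Markov chain with
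\[
w'=w-L+G,\qquad L\sim\mathrm{Bin}(w-m,\sin^2\eps q),\qquad G\sim\mathrm{Bin}(N-w,\sin^2\eps q).
\]
We have $w'\ge\max(m,1)$, and $\E[L\mid m]\le wm/N$ because $\E[q^2\mid m]=m$. Therefore
\[
\E\Big[\frac1{w'}-\frac1{w+G}\Big]\le\E\frac L{w\max(m,1)}\le\frac1N .
\]

If $w>N/4$, then $1/(w+G)\le4/N$. Suppose instead that $w\le N/4$. From $\E q^2=2w/3$ and $\E q^4\le4w^2/3$, the event $\sqrt w/2\le|q|\le2\sqrt w$ has probability at least $1/48$. On this event $G$ has conditional mean at least $3w/32$. By the Paley--Zygmund inequality, $G\ge3w/64$ with probability bounded below by an absolute constant. In both cases,
\[
\E[1/w'\mid w]\le(1-c_1)/w+5/N
\]
for an absolute constant $c_1>0$. After $\lceil c_1^{-1}\log N\rceil$ rounds, $\E[1/w]\le(1+5/c_1)/N$. Jensen's inequality gives $\E w\ge a_0N$ with $a_0=(1+5/c_1)^{-1}$. Since $\E w$ is the operator size averaged over the rotations, some choice of rotations attains this value.
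\end{proof}

\section{Conclusion}

We have shown that a uniform Ising coupling $g/\sqrt N$ cannot scramble a sparse spin network at infinite temperature in less than logarithmic time. For this coupling, the result raises the lower bound of Ref.~\cite{YinLucas} from a constant to the optimal order $\log N$, and extends it from lattices to networks of exponential growth and unbounded degree.

It also places a limit, valid for all large $N$, on the acceleration observed in Ref.~\cite{PRT}. The collective coupling and the topology enter the lower bound only through the prefactor $1/\lambda$, and the same scale controls the OTOC, the operator size and the tripartite information. At fixed $D$ and $\Omega$, scrambling in a time independent of $N$ requires $\bar g$ to grow at least as $(\log N)^2$.

\subsection*{Future Research Directions}

The first open problem is a matching upper bound for the static model \eqref{eq:Ising}, which would amount to a proof of chaos. The second is the sharp dependence on the graph: we have not optimized the power $D^4$ or the ninth moment in \eqref{eq:D}, and the theorems say nothing about dense graphs at fixed $J$. The third is the extension to several noncommuting collective couplings, and ultimately to arbitrary deterministic couplings of size $N^{-1/2}$. Our chaining estimate uses the fact that a single collective field can be absorbed into a rotating frame, so this extension needs a further idea.

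\end{document}
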